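\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\fG}{f:G\to G}
\newcommand{\ti}{\tilde}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: #2.}\ }
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}

\title{Finding CTs by recognizing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feighn and Handel proved that a CT representing a rotationless outer automorphism of a free group can be found algorithmically. It can be chosen to realize a given nested sequence of invariant free factor systems and to restrict to a CT on each component of each core filtration element. We give a shorter proof. Rather than make the construction of CTs effective, we show that a CT can be recognized, and then search for one. The key step, checking that a filtration is reduced, comes down to the malnormality of free factors. The assertion about restrictions is deduced from the bare existence of CTs by two elementary moves.
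\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

An element $\phi$ of $\Out(F_n)$ can be represented in many ways by a homotopy equivalence $\fG$ of a marked graph, and much of what is known about $\Out(F_n)$ depends on choosing the representative well. Bestvina and Handel \cite{BH} introduced relative train track maps for this purpose. These were refined by Bestvina, Feighn and Handel \cite{BFH00}, and again by Feighn and Handel \cite{FH11}, who defined completely split relative train track maps, or CTs. Every $\phi$ has a rotationless iterate, and every rotationless $\phi$ is represented by a CT \cite{FH11}. The definition of a CT is recalled in Section~\ref{s:background}.

For inductive arguments one wants the following further property, which a CT need not have (Example~\ref{e:example}).
\begin{description}
\item[(Inheritance)] $f|K$ is a CT whenever $K$ is a component of a core filtration element.
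\end{description}

The purpose of this paper is to give a new proof of the main theorem of \cite{FH18}.

\begin{thm}[Feighn--Handel]\label{main}
There is an algorithm that takes a rotationless $\phi\in\Out(F_n)$ and a nested sequence $\mathcal C$ of $\phi$-invariant free factor systems, and returns a CT that represents $\phi$, satisfies (Inheritance), and realizes each non-empty element of $\mathcal C$ by a core filtration element.
\end{thm}

The only earlier proof that we know of occupies Sections~2--8 of \cite{FH18}. It goes through the constructions of \cite{BH,BFH00,FH11}, makes each step effective, and rearranges the steps so that the CT is built from the bottom up. We run no train track algorithm, and we use only the statement of the existence theorem of \cite{FH11}. Theorem~\ref{main} follows by exhaustive search from two propositions.

\begin{prop}\label{recognize}
There is a procedure that takes a rotationless $\phi$ and a topological representative $f$ of $\phi$, and halts if and only if $f$ is a CT.
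\end{prop}

\begin{prop}\label{inherit}
For every CT there is a CT that satisfies (Inheritance), represents the same outer automorphism, and realizes the same free factor systems.
\end{prop}

The savings come from three places.
\begin{itemize}
\item To decide whether an EG step of a filtration is reduced, \cite[Section~4]{FH18} uses dual laminations, the weak attraction theorem and a repeated enumeration of graphs. We observe that, by malnormality, an invariant free factor that carries the attracting lamination also carries any circuit obtained by closing up a leaf segment (Lemma~\ref{return}). As a result there are at most two circuits to test.
\item One bounded cancellation estimate finds the Nielsen paths of all heights (Section~\ref{s:nielsen}). It takes the place of the ray comparison and fixed point algorithms of \cite[Section~6]{FH18}. The explicit rotationless exponent of \cite[Section~3]{FH18} is not needed.
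\item (Inheritance) can fail only at the terminal vertices of NEG edges. Two moves on a finished CT repair this (Section~\ref{s:inherit}), so we do not need the extension theorem of \cite[Sections~7 and 8]{FH18}.
\end{itemize}
The results that we quote are stated in Section~\ref{s:quoted}, and none of them comes from \cite{FH18}. The proof of Theorem~\ref{main} is completed in Section~\ref{s:proof}.

Several of the ingredients have a history. Subgroups that carry a leaf are studied in \cite[Proposition~2.4]{BFH97}, and Kapovich \cite{Kap} used that analysis to detect fully irreducible automorphisms. Other searches for invariant free factors appear in \cite{CMP,FM}. The use of preferred directions in Section~\ref{s:nielsen} goes back to Goldstein and Turner \cite{GT}, and it is standard to find Nielsen paths of EG height by bounded cancellation; see \cite{BH,Tur}. The idea of Lemma~\ref{period} and the criterion in Lemma~\ref{neg reduced} are from \cite{FH18}. The moves of Section~\ref{s:inherit} are assembled from known ones: sliding \cite[Section~5.4]{BFH00}, conjugating by an iterate of the lower part of the map, untwisting a fixed circle, and collapsing a fixed edge \cite{FH11,FH18}. Our point is that they can be combined so as to take CTs directly to CTs.

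\begin{remark}
Our algorithm is a search and is not meant for practical computation. We do not reprove the extension theorem or the applications in \cite{FH18}.
\end{remark}

\section{Background on CTs}\label{s:background}

\subsection{Notation and definitions}

We use the terminology of \cite[Section~2]{FH11}, and cite that paper by its published numbering. We assume $n\ge2$. In rank one, a CT is by convention the identity map of a rose with one petal.

A {\em topological representative} $\fG$ is a homotopy equivalence of a marked core graph that sends vertices to vertices and each edge linearly onto a non-trivial path. It comes with an invariant filtration $\emptyset=G_0\subset\dots\subset G_N=G$, in which each stratum $H_r$ is either irreducible (EG or NEG) or a zero stratum. All of this is a finite amount of data.

Paths are immersed and edges have length one. We write $|\sigma|$ for the length of $\sigma$, $\bar\sigma$ for its reverse and $f_\#(\sigma)$ for its tightened image. An oriented edge is identified with its initial direction. A decomposition of a path or circuit is a {\em splitting}, written with dots, if for every $k$ there is no cancellation between the $f^k_\#$-images of the pieces. We abbreviate indivisible Nielsen path to {\em iNp}. A fixed edge is divisible, so it is not an iNp.

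The free factor system realized by a subgraph $K$ is denoted $[K]$. A free factor system is {\em $\phi$-invariant} if each of its components is. A {\em reduction} is a free factor system that is invariant under an iterate of $\phi$ and lies strictly between two consecutive systems realized by the filtration. The filtration is {\em reduced} if there are no reductions.

Let $H_r$ be EG. A {\em connecting path} for $H_r$ is a non-trivial path in $G_{r-1}$ with endpoints in $H_r$. A path in $G_r$ is {\em $r$-legal} if it has no illegal turn in $H_r$. We call $f$ a {\em relative train track map} if, for every such $H_r$:
\begin{description}
\item[(RTT-i)] $Df$ preserves the set of directions in $H_r$ at vertices;
\item[(RTT-ii)] $f_\#$ preserves the set of connecting paths;
\item[(RTT-iii)] each edge of $H_r$ has $r$-legal image.
\end{description}
Zero strata $H_{u+1},\dots,H_{r-1}$ are {\em enveloped} by $H_r$ if $H_u$ is irreducible, $G_r$ has no contractible component, and each of them is a component of $G_{r-1}$ whose vertices have valence at least two in $G_r$. An enveloped zero stratum is a tree without periodic points. A maximal subpath of $f^k_\#(X)$ in a zero stratum, where $X$ is an edge of an irreducible stratum $H_r$, is {\em $r$-taken}, or just {\em taken}.

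An NEG edge $E$ is {\em linear} if $f(E)=Eu$ for a non-trivial Nielsen path $u$. If $u=w^d$ with $w$ root-free, then $w$ is a {\em twist path}, $d$ is the {\em exponent}, and the unoriented conjugacy class of $w$ is the {\em axis}. If $E$ and $E^*$ have the same twist path $w$ and distinct exponents of the same sign, then the paths $Ew^q\bar E^*$, $q\in\mathbb Z$, are {\em exceptional}.

A {\em term} is an oriented edge of an irreducible stratum, an iNp with endpoints at vertices, an exceptional path, or a connecting path in a zero stratum. A {\em complete splitting} is a splitting into terms in which those lying in zero strata are taken and are maximal subpaths in their strata.

A periodic point $z$ is {\em principal} unless one of the following holds.
\begin{itemize}
\item There are exactly two periodic directions at $z$, they lie in one EG stratum, and no non-trivial periodic Nielsen path ends at $z$.
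\item The component of $\Per(f)$ containing $z$ is a circle with exactly two periodic directions at each point.
\end{itemize}
This is the definition of \cite{FH11} as corrected in \cite[Section~3.2]{FH18}. It also makes sense for the restriction of $f$ to an invariant subgraph.

An iNp of EG height $r$ has the form $\rho=\bar\alpha\beta$, where the first edges $X_1$ of $\alpha$ and $X_2$ of $\beta$ make its only illegal turn in $H_r$ (Fact~\ref{rtt facts}). The fold at $\rho$ is {\em proper} if, up to exchanging $\alpha$ and $\beta$, the path $f(X_1)$ is a proper initial subpath of $f(X_2)$. Let $b$ be the maximal, possibly trivial, subpath of $\alpha$ in $G_{r-1}$ that follows $X_1$. The {\em extended fold} identifies an initial segment of $X_2$ with $X_1b$. It yields a new relative train track map with a new iNp, and can be repeated as long as the folds are proper.

\begin{definition}
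A {\em CT} is a relative train track map with the following properties.
\begin{description}
\item[(Rotationless)] Principal vertices, and the periodic directions at them, are fixed.
\item[(Completely Split)] Edges of irreducible strata and taken connecting paths have $f_\#$-images that admit complete splittings.
\item[(Filtration)] The filtration is reduced, and is closed under taking cores.
\item[(Vertices)] Indivisible periodic Nielsen paths end at vertices. Non-fixed NEG edges have principal terminal vertices.
\item[(Periodic Edges)] Periodic edges are fixed and have principal endpoints. If $H_r$ is a fixed edge that is not a loop, then $G_{r-1}$ is core and contains both of its endpoints.
\item[(Zero Strata)] Each zero stratum $H_i$ is enveloped by some $H_r$. Its edges are $r$-taken, and its vertices lie in $H_r$ and have links in $H_i\cup H_r$.
\item[(Linear Edges)] The linear edges with a given axis have a common twist path and distinct exponents.
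\item[(NEG Nielsen Paths)] Each iNp of NEG height is $Ew^q\bar E$, where $E$ is linear with twist path $w$ and $q\ne0$.
\item[(EG Nielsen Paths)] If $\rho$ is an iNp of EG height $r$, then $f|G_r$ factors as a sequence of proper extended folds obtained by repeatedly folding $\rho$, followed by folds involving edges of $G_{r-1}$, followed by a homeomorphism.
\end{description}
\end{definition}

\subsection{Quoted results}\label{s:quoted}

Rotationless outer automorphisms are defined in \cite[Definition~3.13]{FH11}, where they are called forward rotationless. We use this notion only through Theorem~\ref{exist} and Fact~\ref{rotationless facts}.

\begin{thm}[{\cite[Theorem~4.28]{FH11}}]\label{exist}
If $\phi$ is rotationless and $\mathcal C$ is a nested sequence of $\phi$-invariant free factor systems, then $\phi$ is represented by a CT whose filtration realizes each element of $\mathcal C$.
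\end{thm}

\begin{fact}\label{rtt facts}
Let $f$ be a relative train track map. Only finitely many points are endpoints of indivisible periodic Nielsen paths \cite[Lemma~2.12]{FH11}. For each EG stratum $H_r$ the following hold.
\begin{enumerate}
\item An $r$-legal path with endpoints at vertices of $H_r$ splits into edges of $H_r$ and connecting paths. A vertex of $H_r$ that lies in a lower irreducible stratum is periodic. \cite[Lemma~2.9]{FH11}
\item An iNp of height $r$ has the form $\bar\alpha\beta$, where $\alpha$ and $\beta$ are $r$-legal, begin and end in $H_r$, and make an illegal turn. \cite[Lemma~5.11]{BH}
\item Suppose that indivisible periodic Nielsen paths end at vertices. Then each circuit in $G_r$ has an iterate that splits into edges of $H_r$, paths in $G_{r-1}$, and indivisible periodic Nielsen paths of height $r$. \cite[Lemmas~4.2.5 and 4.2.6]{BFH00}
\item An iNp $\rho$ of height $r$ satisfies (EG Nielsen Paths) if and only if all folds met in repeatedly folding $\rho$ are proper. \cite[Corollary~4.33]{FH11}
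\end{enumerate}
\end{fact}

\begin{fact}\label{ct facts}
Let $f$ be a CT.
\begin{enumerate}
\item Each NEG stratum is a single edge $E$. If $E$ is not fixed, then $f(E)=E\cdot u$ for a non-trivial closed path $u$ of lower height. \cite[Lemma~4.21]{FH11}
\item Complete splittings are unique, and periodic Nielsen paths have period one. \cite[Lemmas~4.11 and 4.13]{FH11}
\item Each EG stratum contains a principal vertex. \cite[Lemma~3.19]{FH11}
\item Up to orientation there is at most one iNp $\rho$ of a given EG height $r$. The paths $\rho$ and $\bar\rho$ begin with different edges, some endpoint of $\rho$ is not in $G_{r-1}$, and the maximal subpaths of $\rho$ in $G_{r-1}$ are Nielsen paths. \cite[Corollary~4.19, Lemma~4.24]{FH11}, \cite[Part~I, Fact~1.42]{HM}
\end{enumerate}
\end{fact}

\begin{fact}\label{rotationless facts}
Let $\phi$ be rotationless.
\begin{enumerate}
\item A free factor system that is invariant under an iterate of $\phi$ is $\phi$-invariant. \cite[Lemma~3.30]{FH11}
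\item Let $f$ be a relative train track map that represents $\phi$ and has the five properties of \cite[Theorem~2.19]{FH11}:
\begin{description}
\item[(V)] indivisible periodic Nielsen paths end at vertices;
\item[(P)] if a periodic stratum $H_m$ is a forest, then some $[G_j]$ differs from every $[G_l\cup H_m]$;
\item[(Z)] (Zero Strata) holds, except that edges need not be taken;
\item[(NEG)] the terminal vertex of each non-periodic NEG edge is periodic and lies in a lower core filtration element;
\item[(F)] the filtration is closed under taking cores.
\end{description}
Then $f$ satisfies (Rotationless), and periodic Nielsen paths with principal endpoints have period one. \cite[Lemma~3.28, Proposition~3.29]{FH11}
\end{enumerate}
\end{fact}

\begin{fact}\label{algorithms}
\begin{enumerate}
\item Given a homotopy equivalence $g:G\to G$, one can compute a {\em bounded cancellation constant} $C$: for each lift $\ti g$ and each path $[a,b]$ in the universal cover, $\ti g([a,b])$ lies within $C$ of $[\ti g(a),\ti g(b)]$. \cite{Coo}, \cite[Lemma~3.1]{BFH97}
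\item Chains of free factor systems of $F_n$ have bounded length. There is a smallest free factor system carrying a given finite set of finitely generated subgroups \cite[Section~2.6]{BFH00}, and it can be computed by the Whitehead--Gersten algorithm \cite{Ger}, \cite[Lemma~9.19]{DF}. Free factor systems can be compared by means of their Stallings graphs \cite{Sta}.
\end{enumerate}
\end{fact}

\subsection{Tidy maps}

We begin by isolating the features of a CT that can be confirmed without any theory.

\begin{definition}
A relative train track map is {\em tidy} if it has the following properties.
\begin{description}
\item[(T1)] Each NEG stratum is a single edge $E$ with fixed endpoints, and either $f(E)=E$ or $f(E)=Eu_E$ for a non-trivial path $u_E$ of lower height. Each vertex that lies in two irreducible strata is fixed.
\item[(T2)] (Zero Strata), (Linear Edges) and the second sentence of (Periodic Edges) hold.
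\item[(T3)] The filtration is closed under taking cores.
\item[(T4)] There is an {\em alphabet}. This is a set of terms that is closed under reversal and contains the edges of the irreducible strata, whose iNps and exceptional paths cross no zero stratum, and which satisfies:
\begin{itemize}
\item[$(*)$] The $f_\#$-image of each element splits into elements, no two consecutive ones lying in zero strata. For an NEG edge $E$, the splitting of $f(E)$ begins with $E$.
\end{itemize}
\end{description}
\end{definition}

\begin{lemma}\label{tidy}
Every CT is tidy, and every tidy map satisfies (Completely Split). There is a procedure that halts on a topological representative if and only if it is tidy.
\end{lemma}

\begin{proof}
Let $f$ be a CT. A vertex in two EG strata is periodic and has a periodic direction in each, so it is principal and fixed. Together with Fact~\ref{ct facts}(1), this gives (T1). By Fact~\ref{ct facts}(4), (NEG Nielsen Paths) and induction on height, no Nielsen path crosses a zero stratum. The complete splitting of $f(E)$ begins with $E$, since $u_E$ crosses no linear edge having the same twist path as $E$. So the edges of irreducible strata, iNps, exceptional paths and taken paths form an alphabet.

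Now let $f$ be tidy. If a term does not lie in a zero stratum, then its image neither begins nor ends in one. This follows from (RTT-i) for EG edges, and the other such terms have fixed endpoints. So for each edge $X$ of an irreducible stratum, $f^k_\#(X)$ splits into elements of the alphabet with no two consecutive ones in zero strata. The taken paths are therefore exactly the elements in zero strata that occur in these splittings, and (Completely Split) follows.

It remains to describe the procedure. That an edge is taken is confirmed by iterating $f$. The rest of (T1)--(T3), (RTT-i) and (RTT-iii) are finite checks. Once they hold, a connecting path either is one of the finitely many in zero strata or has fixed endpoints. In the latter case its image is non-trivial, because $f$ is a homotopy equivalence. So (RTT-ii) is a finite check too.

If there is an alphabet, then there is one made up of finitely many terms and finitely many sets $\{Ew^q\bar E^*\}_{q\in\mathbb Z}$ of exceptional paths. We search for it, together with the decompositions in $(*)$. If each set of exceptional paths is treated as one letter, then the decompositions define a substitution on finitely many letters. They are splittings if and only if no two-letter word produced by iterating the substitution backtracks, and these two-letter words can be listed.
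\end{proof}

\begin{lemma}\label{principal}
Let $f$ be tidy.
\begin{enumerate}
\item For $f|G_j$, a circle as in the definition of principal is a single fixed loop.
\item A vertex that is principal for $f|G_j$ is principal for $f|G_{j'}$ when $j'\ge j$.
\item The terminal direction of a non-fixed NEG edge is not periodic. Every other direction at a fixed vertex stays in its stratum under $Df$.
\item If $H_i=E$ is a non-fixed NEG edge, then $u_E$ lies in the core of $G_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A periodic vertex of a filtration element has a periodic direction in that filtration element. If the lowest edge of the circle in (1) were not a loop, then (T2) would give its endpoints a third periodic direction. This proves (1). It follows that the two periodic directions at a non-principal vertex lie in one stratum, and this proves (2). Item (3) follows from (T1) and (RTT-i). For (4), the ray $u_E\cdot f_\#(u_E)\cdots$ in $G_{i-1}$ returns infinitely often to the base point of $u_E$, so this point is in the core.
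\end{proof}

\section{Finding Nielsen paths}\label{s:nielsen}

\begin{prop}\label{find iNps}
Given a tidy map $f$, one can decide whether it satisfies (NEG Nielsen Paths) and, if it does, list its iNps of EG height.
\end{prop}

\begin{proof}
There are finitely many fixed directions $d$ that do not lie in fixed edges, and we can list them. Let $X$ be the path that starts in direction $d$ and ends at the next vertex. Then $X$ is a non-fixed NEG edge or lies in an EG stratum. In both cases $f(X)=X\cdot u$ with $u$ non-trivial, so $d$ determines a ray
$$R_d=X\cdot u_0\cdot u_1\cdots,\qquad u_k=f^k_\#(u).$$
Call $d$ {\em linear} if $X$ is a linear edge.

If $d$ is not linear, then $u$ has a splitting in which some piece is a non-fixed edge of an irreducible stratum or an exceptional path. The number of terms in the iterates of such an edge is non-decreasing and unbounded. The lengths of the iterates of an exceptional path are known explicitly. So $|u_k|\to\infty$ at a computable rate. Let $C$ be a bounded cancellation constant for $f^2$. Compute $k_0\ge1$ such that $|u_k|>C$ for all $k\ge k_0$ and all non-linear $d$. Let $B$ be the maximum of $|f^{k_0}_\#(X)|$ over all $d$.

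Lift $R_d$ to a ray $\ti R$ starting at $a$, and let $\ti f$ be the lift of $f$ that fixes $a$. Let $y_k\in\ti R$ be the point where $u_k$ begins, so that $\ti f(y_k)=y_{k+1}$.

\step1{The estimate}
We claim that if $d$ is not linear and $b\in\Fix(\ti f)$, then $[a,b]\cap\ti R$ has length less than $B$. Let $y_k$ be the last of the points $y_0,y_1,\dots$ in $[a,b]$, if there is one. Then $y_{k+2}=\ti f^2(y_k)$ is within $C$ of $[a,b]$, and the path from $[a,b]$ to $y_{k+2}$ contains $[y_{k+1},y_{k+2}]$. So $|u_{k+1}|\le C$ and $k<k_0$, which proves the claim.

\step2{Fixed points on rays}
If $\ti R$ contains a fixed point other than $a$, then it contains one within $B$ of $a$. For non-linear $d$ this follows from Step~1. For linear $d$ it holds because $\ti f$ commutes with the covering translation taking $y_0$ to $y_1$. So we can decide whether this happens for some $d$. If it does, then $R_d$ begins with an iNp. A ray determined by a direction of EG height $r$ is $r$-legal, so by Fact~\ref{rtt facts}(2) the edge $X$ is NEG. The iNp crosses $X$ only once, and (NEG Nielsen Paths) fails. We may therefore assume that no $\ti R$ contains a second fixed point.

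\step3{An iNp is covered by two rays}
Let $[a,b]$ be a lift of an iNp, let $\ti f$ fix $a$ and $b$, and let $U$ be the component of $\ti G\setminus\Fix(\ti f)$ that contains $(a,b)$. Say that $z\in U$ {\em points} in the initial direction of $[z,\ti f(z)]$.

Of any two points $z,z'\in U$, at least one points toward the other. Indeed, by continuity, if $t\in[z,z')$ does not point toward $z'$ then the points just after $t$ point toward $z$. Likewise, if $t\in(z,z']$ does not point toward $z$ then the points just before $t$ point toward $z'$. So if $z$ does not point toward $z'$, then the set of $t$ such that all of $(z,t]$ points toward $z$ is non-empty, open and closed in $(z,z']$.

If the direction of $[a,b]$ at an endpoint is not fixed, then nearby points of $(a,b)$ point toward that endpoint. This cannot happen at both ends, so we may assume that the direction $d$ at $a$ is fixed. By Step~2, its ray $\ti R$ lies in $U\cup\{a\}$. Let $P$ be the end of $\ti R$. For any $z\in U$ and large $k$, the point $y_k$ does not point toward $z$, so $z$ points toward $y_k$. Thus all of $U$ points toward $P$. Since $[z,P)\subset U$ misses $b$, the direction $d'$ at $b$ is also fixed. By symmetry all of $U$ points toward the end of its ray $\ti R'$, so this end is $P$ as well. In particular $[a,b]\subset\ti R\cup\ti R'$.

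\step4{Conclusion}
The distance from $z$ to $\ti f(z)$ is bounded along a ray exactly when its direction is linear. So $d$ and $d'$ are both linear or both non-linear. In the non-linear case $[a,b]$ has length less than $2B$ by Step~1.

In the linear case, the two linear edges $E$ and $E^*$ have the same axis, and hence the same twist path $w$. Since $w$ is root-free, the iNp is $Ew^q\bar E^*$. It is fixed by $f_\#$, so the two exponents agree and $E=E^*$.

Thus each iNp either has the form allowed by (NEG Nielsen Paths) or has length less than $2B$. Its endpoints are among the finitely many fixed points that are not interior to fixed edges. So we need only inspect finitely many paths.
\end{proof}

\begin{lemma}\label{period}
Suppose that a tidy map $f$ represents a rotationless $\phi$ and that its fixed edges have principal endpoints. Then $f$ satisfies (Rotationless) and its periodic Nielsen paths have period one.
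\end{lemma}

\begin{proof}
Subdivide at the orbits of the finitely many endpoints of indivisible periodic Nielsen paths. Only EG edges are affected, and the result is a relative train track map with property (V) of Fact~\ref{rotationless facts}(2). Properties (Z) and (F) are part of tidiness, (NEG) follows from Lemma~\ref{principal}(4), and (P) holds with $j=m-1$ by (T2). By hypothesis there is no circle as in the definition of principal, so all non-trivial periodic Nielsen paths have principal endpoints. Now apply Fact~\ref{rotationless facts}(2).
\end{proof}

\section{Reducibility}\label{s:reduced}

In this section $f$ is a tidy map that represents a rotationless $\phi$ and satisfies (Vertices) and (NEG Nielsen Paths). We assume that its periodic Nielsen paths have period one, and also that
\begin{itemize}
\item[$(**)$] for each EG stratum $H_r$ there is at most one iNp of height $r$ up to orientation, and it has an endpoint outside $G_{r-1}$.
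\end{itemize}
Every CT has these properties.

\begin{prop}\label{decide reduced}
One can decide whether the filtration of $f$ is reduced.
\end{prop}

Fix consecutive core filtration elements $G_s\subset G_r$, allowing $G_s=\emptyset$. Then $H_r$ is irreducible and $[G_{r-1}]=[G_s]$. By Fact~\ref{rotationless facts}(1), every reduction of $[G_s]\sqsubset[G_r]$ is $\phi$-invariant. We decide whether there is one in Lemmas~\ref{eg reduced} and \ref{neg reduced}.

\subsection{The EG case}

For a circuit $c$, let $\F(c)$ be the smallest $\phi$-invariant free factor system that carries $[G_s]$ and $c$. It can be computed as follows. Let $\F_j$ be the smallest free factor system carrying $[G_s]$ and $c,\phi(c),\dots,\phi^j(c)$. By Fact~\ref{algorithms}(2) we can find $j$ with $\F_{j+1}=\F_j$. Then $\phi(\F_j)\sqsubset\F_j$, and since chains have bounded length, $\phi(\F_j)=\F_j$. By Fact~\ref{rotationless facts}(1), $\F(c)=\F_j$.

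Suppose that $H_r$ is EG. Iterate an edge $Y$ of $H_r$ until $f^j_\#(Y)$ crosses some oriented edge $X$ of $H_r$ twice, and so has a subpath $X\delta X$. Let $\gamma$ be the circuit $X\delta$.

\begin{lemma}\label{return}
Let $B$ be a free factor whose conjugacy class is $\phi$-invariant. If $B$ carries a circuit that has a splitting in which some piece is an edge of $H_r$, then $B$ carries $\gamma$.
\end{lemma}

\begin{proof}
Let $S$ be the core of the cover of $G$ corresponding to $B$, and let $V$ be its number of vertices. An edge path of length at least $V^2$ has at most one lift to $S$. Indeed, two distinct lifts are at distinct vertices at all times, and some pair of vertices would occur twice. A non-trivial closed path would then have closed lifts at two distinct vertices, contrary to the malnormality of $B$.

All iterates of the given circuit lift to $S$. Since $H_r$ is irreducible, so do all the paths $f^k_\#(Y)$. Hence so do their subpaths
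$$f^k_\#(X)\cdot f^k_\#(\delta)\cdot f^k_\#(X).$$
For large $k$ the two copies of $f^k_\#(X)$ must have the same lift, so $f^k_\#(\gamma)$ lifts to a circuit. Thus $B$ carries $\phi^k(\gamma)$, and by invariance it carries $\gamma$.
\end{proof}

\begin{lemma}\label{eg reduced}
If $H_r$ is EG, then $[G_s]\sqsubset[G_r]$ has no reduction if and only if $\F(\gamma)=[G_r]$ and, in case there is a closed iNp $\rho$ of height $r$, also $\F(\rho)=[G_r]$.
\end{lemma}

\begin{proof}
If $c$ is a circuit of height $r$, then $\F(c)$ is either $[G_r]$ or a reduction. So the conditions are necessary. For the converse it suffices to show that any reduction $\F$ carries $\gamma$ or a closed iNp of height $r$.

Since $\F\ne[G_s]$, it carries a circuit of height $r$. Replace this circuit by an iterate that splits as in Fact~\ref{rtt facts}(3). If some piece is an edge of $H_r$, then $\F$ carries $\gamma$ by Lemma~\ref{return}. Otherwise some piece is an iNp $\rho$ of height $r$. By $(**)$ we may orient the circuit so that $\rho$ ends outside $G_{r-1}$. The next piece can only be $\rho$ again. So $\rho$ is closed and the circuit is a power of $\rho$. Free factors are closed under taking roots, so $\F$ carries $\rho$.
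\end{proof}

\subsection{The NEG case}

\begin{lemma}\label{neg reduced}
Suppose that $H_r$ is an NEG edge $E$, and let $K$ be the component of $G_r$ containing it. Then $[G_s]\sqsubset[G_r]$ has a reduction if and only if $K$ has rank at least two, $E$ is fixed, and the endpoints of $E$ are equal or are joined by a Nielsen path in $G_{r-1}$.
\end{lemma}

\begin{proof}
If the conditions hold, then there is a closed Nielsen path $E\beta$ that crosses $E$ once. Adding $[\langle E\beta\rangle]$ to $[G_s]$ gives a reduction.

Conversely, let $\F$ be a reduction and let $m$ be the rank of $K$. The components of $\F$ that lie in $[K]$ have ranks less than $m$, and by homology their ranks sum to at most $m$. Nested free factors of equal rank are equal. So if $E$ separated $K$ we would have $\F=[G_s]$. Hence $K\setminus E$ is connected of rank $m-1\ge1$, and $\F$ is obtained from $[G_s]$ by adding one cyclic component. Its generator is a periodic circuit $c$ whose algebraic number of crossings of $E$ is not zero.

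The circuit $c$ splits at the initial vertex of $E$ in each of these crossings, since $f(E)$ begins with $E$ and no crossings of $E$ cancel under iteration. Some iterate of $f_\#$ fixes each piece. So $c$ is a closed Nielsen path, and hence a concatenation of fixed edges and iNps. By (NEG Nielsen Paths), an iNp in $G_r$ crosses $E$ algebraically zero times, so $E$ is fixed. Finally, some crossing of $E$ has the same sign as the cyclically next one, which may be itself. The subpath between them is trivial or is the required Nielsen path.
\end{proof}

The conditions in Lemmas~\ref{eg reduced} and \ref{neg reduced} can be checked using Proposition~\ref{find iNps}. This proves Proposition~\ref{decide reduced}.

\section{Arranging (Inheritance)}\label{s:inherit}

In this section we prove Proposition~\ref{inherit}. Nothing here needs to be algorithmic.

\subsection{Bad edges}

The {\em $H_r$-word} of a path in $G_r$ is the sequence of oriented edges of $H_r$ that it crosses.

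\begin{lemma}\label{words}
Let $\rho=\bar\alpha\beta$ be an iNp of EG height $r$, with endpoints at vertices, for a relative train track map $f$. Whether $\rho$ satisfies (EG Nielsen Paths) depends only on the $H_r$-words of $\alpha$, of $\beta$, and of the images of the edges of $H_r$.
\end{lemma}

\begin{proof}
We have $f_\#(\alpha)=\tau\alpha$ and $f_\#(\beta)=\tau\beta$ for some $\tau$. The word of $\tau$ is the longest common prefix of the words of these two paths. Since $f(X_1)$ ends in $H_r$, it is therefore a proper initial subpath of $f(X_2)$ if and only if its word is a proper prefix of the word of $f(X_2)$. So the words determine whether the fold is proper. They also determine the words after the fold, which are obtained by substituting $X_1X_2'$ for $X_2$ and deleting prefixes. Now apply Fact~\ref{rtt facts}(4).
\end{proof}

Let $f$ be a CT. Each irreducible stratum contains a fixed vertex, so it lies in a single, invariant, component of any filtration element containing it. In particular, components of core filtration elements are invariant. If $K$ is a core filtration element or a component of one, then a {\em bad edge of $K$} is a non-fixed NEG edge of $K$ whose terminal vertex is not principal for $f|K$.

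\begin{lemma}\label{restrict}
Let $K$ be a component of a core filtration element of a CT $f$. Then $f|K$ is a CT if and only if $K$ has no bad edges.
\end{lemma}

\begin{proof}
The condition is necessary by (Vertices), so suppose that it holds. If $K$ is a circle, then its edges are fixed and it is a single loop by Lemma~\ref{principal}(1). Assume that $K$ is not a circle.

The map $f|K$ is tidy, and so satisfies (Completely Split). (Rotationless) follows from Lemma~\ref{principal}(2), and (EG Nielsen Paths) from Lemma~\ref{words}. A reduction for $f|K$ would give one for $f$. (Vertices) and (NEG Nielsen Paths) are clear. Finally, suppose that an endpoint $v$ of a fixed edge is not principal for $f|K$. By Lemma~\ref{principal}(1) and (3), $v$ is the vertex of a fixed loop, and each other direction of $K$ at $v$ is the terminal direction of a bad edge. There is such a direction since $K$ is not a circle. This contradiction proves (Periodic Edges).
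\end{proof}

\begin{ex}[{\cite[Section~5]{FH18}}]\label{e:example}
Take loops $e,b$ at a vertex $v$, a loop $c$ at a vertex $x$, and an edge $d$ from $x$ to $v$. Let $f$ fix $e$ and $c$, and set $f(d)=de^2$ and $f(b)=be$. With the strata in the order $e,c,d,b$, this is a CT in which $d$ is a bad edge of $e\cup c\cup d$.

To repair it, move the initial end of $b$ to a new vertex, and join that vertex to $v$ by a new edge $E_0$. Dragging the image of $v$ twice backward around $e$ then gives $d\mapsto d$, $E_0\mapsto E_0e^{-2}$ and $b\mapsto be^{-1}$.
\end{ex}

We carry out this untwisting in general in Section~\ref{s:untwist}. Before that, in Section~\ref{s:slide}, we remove all other bad edges by sliding.

\subsection{Modifications of a CT}

Most of the verification is the same for the two moves, so we do it once.

\begin{definition}\label{d:modification}
Let $\fG$ be a CT and $f':G'\to G'$ a topological representative. Let $p:G\to G'$ be a homotopy equivalence that respects markings, sends vertices to vertices, and satisfies $f'p\simeq pf$ rel vertices. A path in $G'$ is {\em standard} if it is $p_\#(\rho)$ for an iNp $\rho$ of EG height, or $Ew^q\bar E$ with $q\neq0$ for a linear edge $E$ of $f'$ with twist path $w$. We call $f'$ a {\em modification} of $f$ if the following hold.
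\begin{description}
\item[(M1)] $f'$ satisfies (T1) and (T2), and connecting paths in zero strata have non-trivial $f'_\#$-images.
\item[(M2)] Each $[G_j]$ is realized by a core filtration element of $G'$.
\item[(M3)] $G$ and $G'$ have the same EG strata. For each such $H_r$, either $f'|G_r=f|G_r$ and $p|G_r$ is an iterate of $f$, or $p$ is the identity on the edges of $H_r$ and $p_\#$ sends connecting paths to possibly trivial paths below $H_r$.
\item[(M4)] Each periodic vertex of $f'$ is the image of a periodic vertex of $f$, or is joined to such an image by a fixed edge.
\item[(M5)] $p_\#$ sends fixed edges and iNps to possibly empty concatenations of fixed edges and standard paths.
\item[(M6)] Condition $(*)$ holds for the set made up of the edges of irreducible strata, the standard paths, the exceptional paths, and some of the connecting paths in zero strata.
\end{description}
\end{definition}

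\begin{lemma}\label{modification}
A modification $f'$ is tidy, has the same action as $f$ on EG directions at vertices, and its indivisible periodic Nielsen paths are the standard paths. It is a CT provided that it satisfies (Rotationless) and that the endpoints of its NEG edges are principal.
\end{lemma}

\begin{proof}
In the second case of (M3), $p_\#$ preserves $H_r$-words because $p$ is a homotopy equivalence. So in both cases $f^j_\#(X)$ and $f'^j_\#(X)$ have the same $H_r$-word and the same first edge, for each oriented edge $X$ of $H_r$ and each $j$. This gives (RTT-i) and (RTT-iii), and (RTT-ii) follows from (M1). Each filtration element of $G'$ lies between two consecutive core filtration elements given by (M2). Since the filtration of $G$ is reduced, its core is one of these two. Thus (Filtration) holds.

Let $\mathcal N$ be the set of concatenations of standard paths and segments of fixed edges. By Fact~\ref{ct facts}(4), two distinct standard paths begin with the same edge $E$ only if both have the form $Ew^q\bar E$. So $\mathcal N$ is closed under tightened products, and no standard path has a non-trivial proper initial subpath in $\mathcal N$.

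We claim that each periodic Nielsen path $\sigma'$ of $f'$ lies in $\mathcal N$. A fixed point of $f'^j$ inside an EG edge $X$ corresponds to an occurrence of $X$ or $\bar X$ in $f'^j_\#(X)$, and hence to a fixed point of $f^j$. So, after reparametrizing $p$ on EG edges and moving the ends of $\sigma'$ along fixed edges as (M4) allows, we have $\sigma'=p_\#(\sigma)$, where $\sigma$ has periodic endpoints and $p_\#f^j_\#(\sigma)=f'^j_\#(\sigma')=\sigma'$ for some $j\ge1$. Since $p$ is a homotopy equivalence, $f^j_\#(\sigma)=\sigma$. So $\sigma$ is a concatenation of fixed edges and iNps, and the claim follows from (M5).

Thus the indivisible periodic Nielsen paths of $f'$ are exactly the standard paths. This gives (NEG Nielsen Paths), the first sentence of (Vertices) and, by Lemma~\ref{words}, (EG Nielsen Paths). The connecting subpaths of each $p_\#(\rho)$ are Nielsen paths by Fact~\ref{ct facts}(4). So by induction on height no Nielsen path crosses a zero stratum. The set in (M6) is therefore an alphabet, and Lemma~\ref{tidy} gives (Completely Split).
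\end{proof}

In view of this lemma and Lemma~\ref{principal}(1), the same rule decides for $f$ and for $f'$ whether a periodic vertex is principal in a filtration element. It is not principal exactly when it has two periodic directions there, and these either belong to a fixed loop, or belong to one EG stratum and no iNp of that height ends at the vertex.

\subsection{Sliding NEG edges}\label{s:slide}

Let $f$ be a CT. Its fixed loops are pairwise disjoint: if a fixed loop $H_r$ met a lower one, then adding $[H_r]$ to $[G_{r-1}]$ would give a reduction. A {\em leg} is a linear edge whose twist path is a fixed loop.

A {\em junction} is a turn between consecutive terms in the complete splitting of some $f^j_\#(X)$, where $X$ is an edge of an irreducible stratum. A direction is {\em absorbed} if some iterate of $Df$ takes it into a fixed loop, and a turn is absorbed if both of its directions are. EG directions are not absorbed, and a term in a zero stratum is flanked by EG edges. So an absorbed junction involves only fixed loops and terminal directions of non-fixed NEG edges. A non-fixed NEG edge $E$ is {\em exposed} if $\bar E$ belongs to an absorbed junction. Exposed edges other than legs would spoil the untwisting, so we remove them along with the bad ones.

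A {\em family} is either a single NEG edge that is neither fixed nor linear, or the set of all linear edges with a given axis.

\begin{lemma}\label{slide}
Let $\E$ be a family that does not consist of legs. There is a modification $f'$ of $f$ that is a CT, and whose graph differs from $G$ only in the terminal vertices of the edges of $\E$, such that:
\begin{enumerate}
\item the families, the legs, and the principal vertices of each filtration element are unchanged;
\item no edge of $\E$ is exposed, or is bad in any core filtration element;
\item any edge that is exposed for $f'$ is exposed for $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i$ be the least height of an edge of $\E$. Each $u_E$ with $E\in\E$ lies in $G_{i-1}$, so $A=G_{i-1}\cup\E$ is invariant. Consider the completely split rays $R_E=E\cdot u_E\cdot f_\#(u_E)\cdots$.

\step1{Where to slide}
We find a junction on $R_E$ that is not absorbed and whose vertex $y$ is principal for $f|G_{i-1}$.

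Suppose first that some term of $u_E$ is an edge of an EG stratum $H_r$. Then every edge of $H_r$ is a term of $R_E$, so it suffices to find $y\in H_r$ that is principal for $f|G_r$. If $H_r$ meets a lower irreducible stratum, then any common vertex will do. Otherwise, the component of the core graph $G_r$ that contains $H_r$ has no NEG edges, and we apply Lemma~\ref{restrict} and Fact~\ref{ct facts}(3) to it.

If no term of $u_E$ is an EG edge, choose a term that is not a fixed loop. In one of its two orientations, it is an iNp of EG height, or is a fixed edge that is not a loop, or begins with the initial direction of a non-fixed NEG edge. Its first direction is then fixed and not absorbed, and its first vertex is principal for $f|G_{i-1}$.

Let $E\alpha_E$ be the part of $R_E$ before the chosen junction. If $\E$ consists of linear edges with twist path $w$, we make these choices consistently. The terms of $w$ are Nielsen paths. Write $w=\alpha\beta$, where $\beta$ begins with a term that is not a fixed loop. Take $\alpha_E=\alpha$ if $E$ has positive exponent, and $\alpha_E=\bar\beta$ otherwise.

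\step2{The new map}
Choose $k$ so that $f^k_\#(E)=E\cdot\alpha_E\cdot\beta_E$ with $\beta_E$ non-trivial, for each $E\in\E$. Form $G'$ by replacing each $E\in\E$ by an edge $E'$ that has the same initial vertex and ends at $y$. We think of $E'$ as the path $E\alpha_E$. Define
$$p=f^k\text{ on }G_{i-1},\qquad p(E)=E'\beta_E,\qquad p(X)=X\text{ for edges }X\not\subset A.$$
Thus $p|A$ is $f^k$, written in terms of the new edges. The rest of $G$ is attached to $A$ at fixed vertices, so $p$ is a homotopy equivalence. We use it to mark $G'$.

The paths $f^j_\#(E\alpha_E)$ are strictly increasing initial unions of terms of $R_E$. Write $f_\#(E\alpha_E)=E\alpha_E\cdot u'_E$ and define
$$f'=f\text{ on }G_{i-1},\qquad f'(E')=E'\cdot u'_E,\qquad f'(X)=p_\#f(X)\text{ for edges }X\not\subset A.$$
Then $f'p\simeq pf$ rel vertices. The edge $E'$ is linear if and only if $E$ is, since both conditions say that all but finitely many terms of $R_E$ are Nielsen paths. In the linear case the new twist path is $\beta\alpha$ and the exponents are unchanged.

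\step3{Splittings}
Let $\tau$ be a term of a complete splitting for $f$. If its first edge is not in $A$, then $p_\#(\tau)$ begins with the same edge. Otherwise $p_\#(\tau)$ begins with the first edge of $f^k_\#(\tau)$, with $E$ read as $E'$. So $p_\#$ creates no cancellation between consecutive terms of a complete splitting. Since $f'^j_\#p_\#=p_\#f^j_\#$, it carries complete splittings to splittings.

In particular, a linear edge outside $A$ with twist path $w_0$ keeps its exponent and acquires the twist path $p_\#(w_0)$. This equals $w_0$ when $w_0\subset G_{i-1}$. No other edge outside $A$ becomes linear, so (Linear Edges) holds. Moreover, $p_\#$ sends iNps to standard paths and exceptional paths to exceptional paths. It sends $E$ to $E'\cdot\beta_E$, sends a term in $G_{i-1}$ to its $f^k_\#$-image, and does not change the remaining terms. This gives (M5), and (M6) with the taken paths of $f$.

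Conditions (M1), (M3) and (M4) are now immediate. Condition (M2) holds because the old and new terminal vertices both lie in the core of $G_{i-1}$. The periodic directions and the endpoints of iNps have not changed. So (1) holds, $f'$ is a CT by Lemma~\ref{modification}, and no $E'$ is bad.

\step4{Junctions}
A junction of $f'$ is of one of three kinds. The first is the turn between $E'$ and $u'_E$, which is also the turn between $E'$ and $\beta_E$. It has the same image as the junction chosen in Step~1, so it is not absorbed. The second is a junction of $f$ in $G_{i-1}$. The third is obtained from a junction $t$ of $f$ by applying $Df^k$ to those of its directions that lie in $A$. If such a junction is absorbed, then so are the junctions $t$ and $Df^k(t)$ of $f$, because $Df'\,Dp=Dp\,Df$ on directions at fixed vertices. Only the first kind involves $\bar E'$. This proves (2) and (3).
\end{proof}

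\subsection{Untwisting a fixed loop}\label{s:untwist}

\begin{lemma}\label{untwist}
Let $f$ be a CT in which all bad edges and all exposed edges are legs. Suppose that $G_l$ is the lowest core filtration element that has a bad edge. Then $f$ has a modification that is a CT, in which the core filtration element realizing $[G_l]$ has fewer bad edges than $G_l$ and the lower ones have none.
\end{lemma}

\begin{proof}
Let $v$ be the terminal vertex of a bad edge of $G_l$, and let $e$ be the fixed loop at $v$. Let $E_1,\dots,E_M$ be the legs of $G$ that end at $v$, with $E_1$ the lowest, and write $f(E_j)=E_je^{d_j}$. Call the directions $e,\bar e,\bar E_1,\dots,\bar E_M$ {\em inner} and the other directions at $v$ {\em outer}.

By Lemma~\ref{principal}(3), every direction of $G_l$ at $v$ other than $e$ and $\bar e$ is the terminal direction of a bad edge. So $G_l$ has no outer direction, and in particular the initial vertex $x$ of $E_1$ is not $v$. On the other hand, $G$ has an outer direction because $v$ is principal for $f$. Let $G_m$ be the highest core filtration element without one. Let $G_s$ be the core filtration element that precedes $G_l$. It does not contain $E_1$, which would be bad there by Lemma~\ref{principal}(2).

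\step1{Untwisting}
Form $\hat G$ by moving the outer directions to a new vertex $\hat v$ and adding an edge $E_0$ from $\hat v$ to $v$. Make $E_0$ a stratum immediately above $G_m$. Then each core filtration element of $G$ gives one of $\hat G$. Put $d_0=0$ and $\delta_j=d_j-d_1$. For a large $k$, to be chosen in Step~2, define a homotopy equivalence $\hat p:G\to\hat G$ by
$$\hat p(v)=\hat v,\qquad \hat p(e)=E_0e\bar E_0,\qquad \hat p(E_j)=E_je^{kd_j}\bar E_0\quad(j\ge1),$$
and by $\hat p(X)=X$ for the other edges $X$. Mark $\hat G$ by $\hat p$, and define
$$\hat f(e)=e,\qquad \hat f(E_j)=E_je^{\delta_j}\quad(j\ge0),\qquad \hat f(X)=\hat p_\#f(X).$$
One checks edge by edge that $\hat f\hat p\simeq\hat pf$ rel vertices. Now $E_1$ is fixed, and the other $E_j$ are linear with distinct exponents.

Each non-fixed vertex of $G_m$ has an EG direction in $G_m$, and so is not mapped to $v$. A path in $G_m$ with neither endpoint at $v$ has a $\hat p_\#$-image that misses $E_0$. So $\hat f$ respects the filtration, and it agrees with $f$ on $G_s$.

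\step2{Splittings}
Let $\tau$ be a taken path, or an edge of an irreducible stratum other than $e$ and the $E_j$. There are finitely many such $\tau$. Cut $f_\#(\tau)$ at each junction that is not a pair of inner directions, and call the pieces {\em blocks}. No iterate of such a junction is a pair of inner directions. Otherwise the junction would be absorbed, and would involve an exposed edge that is not a leg. Now $\hat p_\#$ creates cancellation only at pairs of inner directions. So the $\hat p_\#$-images of the blocks form a splitting of $\hat f_\#(\tau)$.

The only terms with an inner direction at one end are $e$, the $E_j$, and their reverses. So a block either has the form $E_ae^q\bar E_b$ with $0\le a,b\le M$, where in $G$ we read $E_0$ as the trivial path, or is a single term of some other form.

A block of the first type has image $E_ae^{q'}\bar E_b$, where $q'=q+k(d_a-d_b)$. Choose $k$ so that $q'$ has the sign of $d_a-d_b$ for all blocks with $a\ne b$. If $a=b$, then the image is standard or consists of fixed edges. If $a\ne b$ and $\delta_a\delta_b>0$, then it is exceptional. In the remaining case we may assume, after reversing the block, that $\delta_a\ge0\ge\delta_b$. Then $q'>0$, and the image splits into single edges.

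Among blocks of the second type, edges and taken paths are unchanged, and iNps of EG height go to standard paths. Let $E$ be a linear edge with twist path $w\ne e^{\pm1}$. The turn between $\bar w$ and $w$ is the image of the junction between $E$ and $u_E$, so it is not a pair of inner directions. Hence $\hat p_\#(w^q)=\hat p_\#(w)^q$. So (Linear Edges) holds, and the remaining iNps and exceptional paths go to standard and exceptional paths.

Thus $\hat f$ meets all the requirements of Definition~\ref{d:modification}, except perhaps the second sentence of (Periodic Edges).

\step3{Collapsing}
That sentence still holds for each fixed edge of $f$ other than $H_{m+1}$. It holds for $E_1$ if $x\in G_s$, since $G_s\cup E_1$ is then the core of a filtration element. So we collapse $H_{m+1}$ if it is a fixed edge, and we collapse $E_1$ if $x\notin G_s$. In the first case $H_{m+1}$ joins $G_m$ to $\hat v$, by the choice of $m$. So neither edge is a loop.

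Let $F$ be the edge to be collapsed. Some care is needed with zero strata. Call a connecting path {\em null} if one of its iterates is $F$ or $\bar F$. A null path other than $F$ and $\bar F$ lies in a zero stratum, since other connecting paths have fixed endpoints. By (RTT-ii), distinct unoriented null paths have no common endpoint. Contract $F$ to a point. In each zero stratum, identify the two endpoints of each null path and keep only a maximal tree of the resulting graph. Discard the stratum if this tree is a point.

Trees have been replaced by trees, so there is a natural homotopy equivalence $\pi$ to the new graph. A connecting path has trivial $\pi_\#$-image exactly when it is null, and it is null exactly when its $\hat f_\#$-image is. So $X\mapsto\pi_\#\hat f(X)$ defines a topological representative that is intertwined with $\hat f$ by $\pi$, and connecting paths in its zero strata have non-trivial images. The surviving edges of zero strata are still taken. The map $\pi_\#$ deletes some terms but creates no cancellation between the others, so it preserves the splittings of Step~2. After at most two collapses we have a modification $f'$ of $f$.

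\step4{Principal vertices}
The image of $\hat v$ is principal, since it is the initial vertex of the non-fixed edge $E_0$. The image of $v$ is principal already in the core filtration element that realizes $[G_l]$. Indeed, if $E_1$ was not collapsed then $\bar E_1$ is a third periodic direction there. If it was collapsed, take a second direction at $x$ in the core graph $G_l$. Since $x\notin G_s$, it is not the terminal direction of a non-fixed NEG edge (Lemma~\ref{principal}(4)). So it yields a third periodic direction (Lemma~\ref{principal}(3)).

These vertices come from principal vertices of $f$, so their periodic directions are fixed. Every other periodic vertex keeps its periodic directions, and is principal in the same core filtration elements as before. By Lemma~\ref{modification}, $f'$ is a CT. Nothing has changed on $G_s$. The edges of $G_l$ that end at $v$ are no longer bad, and no edge of $G_l$ has become bad.
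\end{proof}

\begin{proof}[Proof of Proposition~\ref{inherit}]
Consider all CTs that represent the given outer automorphism and realize the given free factor systems. For each, list the numbers of bad edges of its core filtration elements from the bottom up. Choose $f$ for which this list is lexicographically least. Apply Lemma~\ref{slide} once to each family that does not consist of legs. No entry of the list increases, and afterwards all bad edges and all exposed edges are legs. If a bad edge remained, then Lemma~\ref{untwist} would give a smaller list. So there are none, and (Inheritance) holds by Lemma~\ref{restrict}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{proof}[Proof of Proposition~\ref{recognize}]
Carry out the following steps in order. If a check fails, run forever.
\begin{enumerate}
\item Confirm that $f$ is tidy (Lemma~\ref{tidy}). This gives (Completely Split), (Zero Strata) and (Linear Edges).
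\item Check that there is a third periodic direction at the vertex of each fixed loop. By Lemma~\ref{principal}(1) this gives (Periodic Edges). By Lemma~\ref{period}, (Rotationless) holds and periodic Nielsen paths have period one.
\item Check (NEG Nielsen Paths) and list the iNps of EG height (Proposition~\ref{find iNps}). The principal vertices are now known. Check (Vertices) and $(**)$.
\item For each iNp of EG height, search for a factorization as in (EG Nielsen Paths). Such a factorization is a finite combinatorial object.
\item Check that the filtration is reduced (Proposition~\ref{decide reduced}).
\end{enumerate}
A map that passes all five steps is a CT. A CT passes them all, by Lemma~\ref{tidy} and Fact~\ref{ct facts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enumerate the topological representatives of $\phi$ in which each non-empty element of $\mathcal C$ is realized by a core filtration element. This is possible because these conditions have finite witnesses. Run the procedure of Proposition~\ref{recognize} on all of them in parallel. Whenever it halts, we have a CT and know its iNps. We can therefore check whether some core filtration element has a bad edge, and if none does we output this CT. It satisfies (Inheritance) by Lemma~\ref{restrict}. By Theorem~\ref{exist} and Proposition~\ref{inherit}, the search terminates.
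\end{proof}

\end{document}
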